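\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathbf{dist}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\hw}{\hat{w}}
\newcommand{\est}{\tilde{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Simple Proof of Near-Optimal Decremental SSSP\\ in Dense Weighted Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the decremental Single-Source Shortest Paths problem (SSSP), a weighted digraph with $n$ vertices and aspect ratio $W$ loses edges over time, and we must keep track of the shortest paths from a fixed source. Bernstein, Probst Gutenberg and Wulff-Nilsen [FOCS'20] maintain $(1+\epsilon)$-approximate distances and paths against an oblivious adversary in total time $\Ot(n^2\log^4 W/\epsilon)$.

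We give a short, self-contained proof of this theorem, with total time $\Ot(n^2\log W/\epsilon)$. We keep the idea of an approximate topological order, but maintain the order with a single ball-carving loop and use it only at polylogarithmic accuracy. A separate reduction then reaches any accuracy at a cost linear in $1/\epsilon$. The only tools we import are heaps, Dijkstra's algorithm and elementary tail bounds.
\end{abstract}

\section{Introduction}

In the decremental SSSP problem, we are given a digraph $G=(V,E,w)$ with $n$ vertices, $m$ edges and weights in $[1,W]$, together with a source $r$. An adversary deletes edges and increases weights. After each update, we must be ready to report the distance from $r$ to any vertex, and a path that realizes it.

For unweighted graphs, the Even--Shiloach tree \cite{ES81,HK95} does this exactly in total time $O(mn)$. In digraphs, this bound was first beaten by the $(1+\epsilon)$-approximate algorithms of Henzinger, Krinninger and Nanongkai \cite{HKN14,HKN15}, which Probst Gutenberg and Wulff-Nilsen \cite{PW20} later improved. Bernstein, Probst Gutenberg and Wulff-Nilsen \cite{BPW20} then obtained total time $\Ot(n^2\log^4W/\epsilon)$, close to the size of the input when $G$ is dense. Their proof is long, and it relies on the decremental strongly-connected components (SCC) data structure of \cite{BPW19}.

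Very recently, Cui, Li, Miao and Wang \cite{CLMW26} gave a deterministic algorithm with total time $m^{1+o(1)}\epsilon^{-1}\log W$, using an interior point method and the dynamic minimum-ratio cuts of \cite{BCK24}. It does not imply the theorem of \cite{BPW20}, since it loses a factor $m^{o(1)}$ and, under deletions, reports no paths. Appendix~\ref{sec:related} lists further related work.

\paragraph{Our Contribution.}
We give a simple proof of the main theorem of \cite{BPW20}, with a better dependence on $W$. (We do not treat the separate bound for sparse graphs in that paper.)

\begin{theorem}\label{thm:main}
Let $G$ be a decremental digraph with $n$ vertices and weights in $[1,W]$, where $W\ge2$. Let $r$ be a source and $0<\epsilon\le1$. There is a randomized data structure whose estimates satisfy, with high probability against an oblivious adversary,
\[
\dist(r,v)\le\widetilde{\dist}(r,v)\le(1+\epsilon)\,\dist(r,v)
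\]
for all vertices $v$ at all stages. Its total update time is always $\Ot(n^2\log W/\epsilon)$, plus $O(1)$ to read each update. It returns an estimate in $O(1)$ time, and an $r$-to-$v$ path $P$ of weight at most the estimate in $O(|P|)$ time.
\end{theorem}

\paragraph{Techniques.}
Several ideas come from \cite{BPW20}: the approximate topological order, balls of exponentially distributed radius, building each order from a weaker one, and recursing only on much smaller subgraphs. Scanning edges lazily goes back to \cite{Ber17,PW20}. Detecting small balls by sampling is taken from the static decomposition of Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW22}, and reading an order directly off the carved balls appears in static work such as \cite{HHWZ25}.

Our accuracy reduction combines Johnson's potentials \cite{Joh77} with binary-counter rebuilding \cite{BS80}. Its closest relatives are incremental. G\'orkiewicz and Karczmarz \cite{GK25} and Cui et al.\ \cite{CLMW26} repair recently changed vertices in logarithmically many levels, and Liu \cite{Liu25} recurses on flagged vertices. To our knowledge, the new ingredients are the decremental form of this reduction and the idea of growing the balls in the metric that the lazy data structure actually measures.

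\section{Preliminaries}

\paragraph{Graphs and Stages.}
We regard every digraph as complete and give missing edges weight $\infty$, so a deletion is a weight increase. A decremental graph passes through \emph{stages} $0,1,2,\dots$, each consisting of some weight increases. Guarantees refer to the end of a stage, and a subscript $t$ denotes the value at stage $t$. As in \cite{GK25}, a path may repeat vertices; $|P|$ is its number of edges, and its cycles can be erased in $O(|P|)$ time. Arithmetic and random draws take unit time, and logarithms are to base $2$.

\paragraph{Parameters.}
For the input of Theorem~\ref{thm:main}, fix $N=\lceil Cn^2\log(nW)/\epsilon\rceil$ with $C$ a large constant, and let $L=\lceil\log N\rceil$. The notation $\Ot(\cdot)$ hides powers of $L$, which are polylogarithmic in the claimed running time.\footnote{If there are only deletions, we may assume $\epsilon\ge n^{-2}$, as otherwise we can afford to rerun Dijkstra's algorithm each time. Then $L=O(\log n+\log\log W)$.} \emph{With high probability} means with probability at least $1-N^{-c}$ for any prescribed constant $c$. Every graph we work with has at most $N$ vertices and at most $N$ stages; Section~\ref{sec:final} arranges this for the input. Until then, $n$ is the size of the graph at hand, while $N$ and $L$ stay fixed.

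\paragraph{Ordered Partitions.}
An \emph{ordered partition} is a list of nonempty \emph{blocks} that partition $V$. It starts as $(V)$ and changes only by \emph{splits}, which replace a block by consecutive sub-blocks. Let $\tau(v)$ be the position of the block of $v$ in the list, and let
\[
b(u,v)=\max\{0,\tau(u)-\tau(v)\}.
\]
An edge $e$ is \emph{backward} if $b(e)>0$. Neither $b(u,v)$ nor $|\tau(u)-\tau(v)|$ ever decreases. Since $|\tau(u)-\tau(v)|=\tau(v)-\tau(u)+2b(u,v)$, every path $P$ satisfies
\begin{equation}\label{eq:telescope}
\sum_{(u,v)\in P}|\tau(u)-\tau(v)|\le n-1+2b(P),\qquad\text{where } b(P)=\sum_{e\in P}b(e).
\end{equation}

\paragraph{Probability.}
If $\rho$ is exponentially distributed with rate $\beta$, then for $a,x\ge0$,
\begin{equation}\label{eq:exp}
\Prob[\rho\ge a]=e^{-\beta a}\qquad\text{and}\qquad \Prob[a\le\rho<a+x]\le\beta x\cdot\Prob[\rho\ge a].
\end{equation}
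We use Hoeffding's inequality \cite{Hoe63} in the following form. If $S$ is a uniformly random $k$-subset of a set $H$, and $A\subseteq H$ is fixed with $|A|>\frac56|H|$, then $\Prob[|S\cap A|<\frac23k]\le e^{-k/18}$.

\section{Overview}

\subsection{The Framework by \texorpdfstring{\cite{BPW20}}{BPW20}}

Suppose that an Even--Shiloach tree looks at an edge spanning $k$ positions of an ordered partition only once per $k$ increments of its tail's label. Then an increment costs $O(\log n)$ on average, even in a dense graph. By \eqref{eq:telescope}, the error on a path $P$ is at most $n+2b(P)$ increments. To make $b(P)$ small, we must keep vertices that are close to each other in a common block, and treat each block as one node.

\begin{definition}
A \emph{$\lambda$-order} of $G$ is an ordered partition together with a \emph{connector}. Given distinct vertices $x,y$ of a block $X$, the connector returns an $x$-to-$y$ path in the current graph of weight at most $\lambda|X|$.
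\end{definition}

The goal is a $\lambda$-order with $\E[b(e)]=\Ot(w(e)/\lambda)$ for every edge. In \cite{BPW20}, the blocks are the SCCs of a subgraph, and each is watched from one random center. When a block grows too wide, a ball is cut out and passed to a second decomposition procedure, which is needed for the analysis of the centers. The distances from the centers come from weaker orders. These are good only in expectation, so each is replaced by a bundle of independent copies.

\subsection{Our Simplified Framework}

We make three changes.

\paragraph{A Sample Instead of a Center.}
We watch each block from $O(L)$ random vertices. A vertex that is far from a third of them has a small ball, which we cut out and place next to the rest of the block. If there is no such vertex, any two vertices are joined through a sampled vertex. This needs no SCC data structure and no second procedure.

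\paragraph{Surcharged Weights.}
We add the error of the lazy tree to the edge weights and grow the balls under the new weights. For these weights the tree's guarantee is deterministic, so we need no bundles. In expectation, the surcharge at most triples each weight.

\paragraph{Accuracy Comes Last.}
Using an order directly at accuracy $\epsilon$ costs a factor $\epsilon^{-2}$; this factor also appears in the corollary in Section~5.1 of \cite{BPW20}. We use orders only to approximate how much each distance has \emph{grown} since some earlier stage, and only while the growth is small. The vertices whose distance has grown are handled in smaller instances. This gives $\epsilon^{-1}$, and keeps $W$ out of the construction of the order.

\subsection{Organization}

Section~\ref{sec:tree} describes the lazy tree, Section~\ref{sec:order} maintains the order, and Section~\ref{sec:sssp} proves Theorem~\ref{thm:main}.

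\section{Depth-Restricted SSSP via an Approximate Topological Order}\label{sec:tree}

\begin{lemma}[Lazy Tree]\label{lem:tree}
Let $G$ have positive weights and undergo $U$ weight increases, and suppose we are given a $\lambda$-order of $G$. Fix a source $s$, a depth $R>0$ and a step $0<g\le\lambda$. Define the \emph{surcharged weights}
\[
\hw(e)=w(e)+2g\,b(e).
\]
We can deterministically maintain nondecreasing estimates $\est(v)$ in total time $\Ot(n^2+U+nR/g)$ such that:
\begin{enumerate}
\item If $\dist_{\hw}(s,v)\le R$, then $\est(v)\le\dist_{\hw}(s,v)+2\lambda n$.
\item If $\est(v)$ is finite, then $\est(v)\le R+2\lambda n$, and we can report an $s$-to-$v$ path of $w$-weight at most $\est(v)$. Apart from connector queries, this takes $O(1)$ time plus $O(1)$ per edge not supplied by the connector.
\end{enumerate}
\end{lemma}

Reversing the edges and the list preserves $\hw$, so the lemma also gives distances \emph{to} $s$.

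\begin{proof}
Let $M=\lfloor R/g\rfloor+n$. Each block $X$ has an integer label $\ell(X)$, initially $0$, which its parts inherit in a split. We write $\ell(v)$ for the label of the block of $v$. For distinct blocks $X,Y$, let $w(X,Y)$ be the least weight of an edge from $X$ to $Y$. Let $\sigma=\sigma(X,Y)$ be the largest power of two that is at most the difference of their positions. The \emph{offer} of $X$ to $Y$ is
\[
\sigma\lceil\ell(X)/\sigma\rceil+w(X,Y)/g .
\]
At each stage, after applying the weight increases and splits, we run the following loop.
\begin{quote}
While some block $Y\not\ni s$ has a label smaller than $M$ and smaller than every offer to $Y$, increase $\ell(Y)$ by one.
\end{quote}
We set $\est(v)=g\,\ell(v)+\lambda n$ if $\ell(v)<M$, and $\est(v)=\infty$ otherwise. A finite estimate is at most $R+gn+\lambda n\le R+2\lambda n$.

\paragraph{Bounding the Error.}
At all times, every edge $(u,v)$ satisfies
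\[
\ell(v)\le\ell(u)+w(u,v)/g+|\tau(u)-\tau(v)|.
\]
This is trivial inside a block. Otherwise, the right side never decreases, and $\ell(v)$ is increased only when it is below the offer of the block of $u$, which is at most $\ell(u)+\sigma-1+w(u,v)/g$. Now sum along a $\hw$-shortest path from $s$ to $v$. By \eqref{eq:telescope} and $\ell(s)=0$, we get $\ell(v)\le\dist_{\hw}(s,v)/g+n-1$. If $\dist_{\hw}(s,v)\le R$, this is less than $M$, and Property~1 follows.

\paragraph{Reporting Paths.}
When the loop ends, each block $Y\not\ni s$ with $\ell(Y)<M$ has a best offer, from a block $X$ with $\ell(X)+w(X,Y)/g\le\ell(Y)$. Follow best offers back from the block of $v$. The labels strictly decrease, so we pass through distinct blocks and arrive at the block of $s$. The edges used weigh at most $g\,\ell(v)$ in total. The connector fills the gaps inside the blocks at total weight at most $\lambda n$. This proves Property~2.

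\paragraph{Running Time.}
We keep the blocks in an array, the edges from $X$ to $Y$ in a heap for each pair, and the offers to $Y$ in a heap for each block. A weight increase takes $O(1)$ heap operations.

Incrementing $\ell(X)$ changes its offer to $Y$ only if $\sigma(X,Y)$ divides the old label. For each power of two $\sigma\le n$, at most $2\sigma$ blocks $Y$ have $\sigma(X,Y)=\sigma$. Charge the changed offers to one vertex of $X$. Each vertex is charged $\sum_\sigma 2\sigma(M/\sigma+1)=O(M\log n)$ in total. Updating the estimates costs a further $O(M)$ per vertex.

We carry out the splits as at most $n-1$ splits into two parts. In each, we move the edges incident to the smaller part into new heaps; a vertex is in the smaller part at most $\log n$ times. We then recompute the offers involving the two parts, and those between blocks whose positions now differ by a power of two. No other offer changes, and these are $O(n\log n)$ in number. Hence all splits cost $\Ot(n^2)$.
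\end{proof}

\section{Maintaining an Approximate Topological Order}\label{sec:order}

Throughout this section, let $K=4L$, $Q=10^4L^3$ and $q=QL$.

\begin{theorem}\label{thm:order}
Suppose that the weights of $G$ are at least $1$ and change $O(L)$ times each, and let $0<\lambda\le1$. We can maintain a $\lambda$-order of $G$ in total time $\Ot(n^2)$ such that $\E[b_t(e)]\le q\,w_t(e)/\lambda$ for every edge $e$ and stage $t$. Its connector returns a path $P$ in $O(|P|)$ time.
\end{theorem}

Only the bound on $b$ depends on chance; the other guarantees hold for every outcome. Call a block \emph{small} if it has at most $n/K$ vertices, and \emph{large} otherwise. We first show how to deal with large blocks, given an order with a smaller parameter.

\begin{lemma}[Carving]\label{lem:carve}
Let $G$ be as in Theorem~\ref{thm:order}, with $n>Q$. Suppose we are given a $\mu$-order of $G$ whose evolution is fixed in advance. Let $R=\mu n$, and let $\hw$ be the surcharged weights of this order for the step $g=\mu/q$. In total time $\Ot(n^2)$, we can maintain an ordered partition $\Pi$ such that:
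\begin{enumerate}
\item Small blocks are never split.
\item For distinct $x,y$ in a large block, we can find in $O(1)$ time a vertex $z\notin\{x,y\}$ and lazy trees that report an $x$-to-$z$ path and a $z$-to-$y$ path, each of weight at most $3R$.
\item Every edge $e$ is backward in $\Pi$ at stage $t$ with probability at most $100L^2\,\hw_t(e)/R+1/N$.
\end{enumerate}
\end{lemma}

\subsection{Maintaining \texorpdfstring{$\Pi$}{the Partition}}

Every large block $X$ has a \emph{home} $H\supseteq X$. Initially, $V$ is its own home. When a set becomes a home, we draw a uniformly random \emph{sample} $S\subseteq H$ of $180L$ vertices, which is possible because $|H|>Q/K$. We then start lazy trees to and from each vertex of $S$. They run on all of $G$, using the $\mu$-order, depth $R$ and step $g$.

A vertex $v\in X$ is \emph{out-light} if it has a finite estimate to fewer than $\frac23|S|$ vertices of $S$. It is \emph{in-light} if it has a finite estimate from fewer than $\frac23|S|$ of them. At each stage we update the trees. Then, while some large block $X$ with home $H$ contains a light vertex $v$, we do the following.
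\begin{enumerate}
\item Draw $\rho$ from the exponential distribution with rate $\beta=10L/R$.
\item If $v$ is out-light, let $B$ be the set of vertices at $\hw$-distance at most $\rho$ from $v$ in $G[X]$. Otherwise, use distances to $v$.
\item If $|B|>\frac56|H|$, the iteration \emph{fails}, and we split $X$ into singletons.
\item Otherwise, replace $X$ by $(X\setminus B,\,B)$ if $v$ is out-light, and by $(B,\,X\setminus B)$ if not, omitting an empty part. If $X\setminus B$ is large, it keeps the home $H$ and its sample. If $B$ is large, it becomes its own home.
\end{enumerate}

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
Property~1 holds by construction. Each time a vertex lies in a ball $B$, either it ends up in a small block or its home shrinks by a factor of at least $6/5$. Therefore
\begin{equation}\label{eq:balls}
\text{every vertex lies in at most $1+\log_{6/5}n\le5L$ balls.}
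\end{equation}
So there are at most $5Ln$ iterations. Each vertex also lies in at most $6L$ homes, and homes are large, so there are at most $6LK$ homes.

\paragraph{Running Time.}
There are $\Ot(1)$ trees, and each costs $\Ot(n^2)$ since $R/g=qn$. Dijkstra's algorithm finds $B$ in time $O(n|B|)$, which sums to $O(n^2L)$ by \eqref{eq:balls}. Each vertex of a large block keeps two bit vectors of length $180L$, recording which of its estimates to and from the sample are finite. These identify the light vertices.

\paragraph{Establishing Property 2.}
When the loop ends, neither $x$ nor $y$ is light. So at least $|S|/3\ge3$ sampled vertices have a finite estimate both from $x$ and to $y$. The bit vectors occupy $O(1)$ words, so we find such a vertex $z\notin\{x,y\}$ in constant time by table lookup. By Lemma~\ref{lem:tree}, both paths weigh at most $R+2\mu n=3R$.

\paragraph{Bounding the Failure Probability.}
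Let $H$ be a home. For each vertex $v$ and each stage, consider the set of vertices of $H$ within $\hw$-distance $R$ from $v$ in $G$, and the corresponding set for distances to $v$. These are at most $2N^2$ sets, and all are determined before $S$ is drawn. Call $S$ \emph{bad} if one of them contains more than $\frac56$ of $H$ but less than $\frac23$ of $S$. By Hoeffding's inequality, this has probability at most $2N^2e^{-10L}$. Also, each radius exceeds $R$ with probability $e^{-10L}$. As $e^{-10L}\le N^{-10}$, a union bound shows that with probability at least $1-1/N$, no sample is bad and no radius exceeds $R$.

In that case no iteration fails. Indeed, let $v$ be out-light; the other case is symmetric. By Property~1 of Lemma~\ref{lem:tree}, less than $\frac23$ of $S$ lies within $\hw$-distance $R$ from $v$. Hence at most $\frac56$ of $H$ does, and this part of $H$ contains $B$.

\paragraph{Establishing Property 3.}
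Barring failure, an edge $e$ of $G[X]$ becomes backward only if it leaves an out-ball or enters an in-ball. Condition on the history up to an iteration at a stage $t'\le t$, before $\rho$ is drawn. For an out-ball, let $a$ be the $\hw$-distance in $G[X]$ from $v$ to the tail of $e$. Then $e$ leaves $B$ only if $a\le\rho<a+\hw_{t'}(e)$. By \eqref{eq:exp} and $\hw_{t'}\le\hw_t$, this has probability at most
\[
\beta\,\hw_t(e)\cdot\Prob[B\text{ contains an endpoint of }e].
\]
The same bound holds for an in-ball. Now take expectations and sum over the iterations up to stage $t$. By \eqref{eq:balls}, at most $10L$ balls contain an endpoint of $e$, so the sum is at most $10L\beta\,\hw_t(e)=100L^2\hw_t(e)/R$. Adding the failure probability completes the proof.
\end{proof}

\subsection{Bootstrapping}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We define a recursive data structure $\textsc{Order}(G,\lambda)$. If $\lambda n\le Q$, it lists the vertices as singletons in any order. Otherwise $n>Q$, and it has three parts, which are updated in this sequence and use independent random bits.
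\begin{enumerate}
\item Run $\textsc{Order}(G,\mu)$ with $\mu=\lambda/(6K)$.
\item Use this $\mu$-order to maintain the partition $\Pi$ of Lemma~\ref{lem:carve}.
\item When a small block $X$ appears in $\Pi$, start $\textsc{Order}(G[X],\lambda)$. The output is $\Pi$ with each small block replaced by its own list.
\end{enumerate}
No part influences an earlier part. Define the \emph{height} of a call to be the least integer $j\ge0$ with $\lambda n\le2^j$, so $j\le L$. The call in part~1 has smaller height, and the calls in part~3 have fewer vertices and no larger height. We argue by induction on $n$ and then on the height.

\paragraph{The Connector.}
A large block $X$ of $\Pi$ is connected by paths of weight at most $6\mu n=\lambda n/K<\lambda|X|$. Every other block of the output is handled by a call in part~3. For each vertex, we keep a pointer to the call in which its current block is large, if there is one. It changes at most $\log n$ times, and it lets a query go directly to the right call.

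Consider a query that returns $P$. Each connector query it triggers, at any depth, cuts its portion of $P$ at a vertex $z$ into two nonempty parts, and its own subqueries stay within these parts. So different queries cut $P$ at different positions, and there are fewer than $|P|$ of them. The total time is therefore $O(|P|)$, with an absolute constant.

\paragraph{Backward Edges.}
Fix a stage. We show that $\E[b(e)]\le Q\log n\cdot w(e)/\lambda$, which suffices. Note that $w(e)/\lambda\ge1$. In the base case, $b(e)<n\le Q/\lambda$, and we are done.

Otherwise, the induction hypothesis for the $\mu$-order gives $\E[\hw(e)]\le w(e)+2g\cdot q\,w(e)/\mu=3w(e)$. We apply Lemma~\ref{lem:carve} conditioned on the evolution of that order. Since $b(e)<n$, the event that $e$ is backward in $\Pi$ contributes at most
\[
n\left(\frac{300L^2\,w(e)}{\mu n}+\frac1N\right)\le\frac{7200L^3\,w(e)}{\lambda}+1\le\frac{Q\,w(e)}{\lambda}
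\]
to $\E[b(e)]$. If $e$ is not backward in $\Pi$, then $b(e)=0$ unless $e$ lies inside a small block $X$. Conditioned on the evolution of $\Pi$, the call on $G[X]$ has a fixed input, and $|X|\le n/2$. So this case contributes at most $Q(\log n-1)\,w(e)/\lambda$.

\paragraph{Running Time.}
Excluding recursion, a call takes time at most $An^2$ for some $A=L^{O(1)}$. This covers Lemma~\ref{lem:carve}, forwarding the updates, and $O(n)$ time per split to renumber the list. We claim that a call of height $j$ takes total time at most $2A(j+1)n^2$. The small blocks that ever appear are disjoint, so $\sum_X|X|^2\le n^2/K$. By induction, the total is at most
\[
An^2+2Ajn^2+2A(j+1)\,n^2/K\le2A(j+1)n^2,
\]
because $K\ge2(j+1)$.
\end{proof}

\section{An SSSP Algorithm for Dense Graphs}\label{sec:sssp}

\subsection{Polylogarithmic Depth and Accuracy}

Let $\eta=1/(L+1)$.

\begin{lemma}\label{lem:core}
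Consider a graph with $k$ vertices, nonnegative weights and a source $s$ that undergoes $U$ weight increases. In total time $\Ot(k^2+U)$, we can maintain nondecreasing estimates $f(v)$, each changing $\Ot(1)$ times. If $f(v)$ is finite, we can report an $s$-to-$v$ path $P$ of weight at most $f(v)$ in $O(|P|)$ time. With high probability, the estimates are \emph{accurate}: at every stage,
\[
\dist(s,v)\le3L+4\quad\Longrightarrow\quad f(v)\le\dist(s,v)+\eta .
\]
\end{lemma}

\begin{proof}
Multiply all weights by $8k/\eta$. The allowed error becomes $8k$, and the depth becomes $R_0=O(kL^2)$. Let $R=R_0+2k$. Obtain $w$ by raising all weights below $1$ to $1$; this adds less than $k$ to any simple path. Apply Theorem~\ref{thm:order} with $\lambda=1$ to the weights $w$ rounded up to powers of two, treating weights above $R$ as $\infty$. The result is also a $1$-order for $w$. Run a lazy tree on it with weights $w$, depth $R$ and step $g=k/(8qR)$. This takes time $\Ot(k^2+U)$.

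Fix a stage and a vertex $v$ at distance $d\le R_0$ before the raising, and let $P$ be a simple shortest path to $v$. Then $w(P)\le d+k$, so $\E[b(P)]\le2qR$. By Markov's inequality, $b(P)\le4qR$ with probability at least $1/2$. In that case $\hw(P)\le d+2k\le R$, and hence $\est(v)\le d+4k$.

We run $(c+2)L$ independent copies, and let $f(v)$ be their least estimate, rounded up to a multiple of $4k$. A union bound over vertices and stages gives accuracy with probability at least $1-N^{-c}$. Finite estimates are at most $R+6k$, so $f(v)$ takes $O(L^2)$ values. Paths come from a copy that attains the minimum.
\end{proof}

\subsection{Unrestricted Depth at Linear Cost}

In this subsection, $d(v)$ denotes $\dist(r,v)$.

\begin{theorem}\label{thm:additive}
Let $D\ge1$ with $nD<N$. Suppose that all weights of the complete graph $G$ stay in $(0,D]$, and that there are $U$ weight increases. In total time $\Ot(n^2D+U)$, we can maintain estimates that, with high probability, are at most $d(v)+1$ at all stages. If the estimate of $v$ is finite, we can report an $r$-to-$v$ path $P$ of at most that weight in $O(|P|)$ time.
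\end{theorem}

\paragraph{The Levels.}
We keep levels $L,L-1,\dots,0$. Level $i$ has a set $F_i\subseteq V\setminus\{r\}$ and provides estimates $\delta_i(v)$ for all $v\in V$. The output is $\delta_0$. We put $\delta_{L+1}(r)=0$, and $\delta_{L+1}(v)=\infty$ for $v\ne r$.

Let $H_i$ consist of $G[F_i]$ and a new source $s$, with an edge $(s,v)$ of weight
\[
\min_{u\notin F_i}\ \bigl(\delta_{i+1}(u)+w(u,v)\bigr)
\]
for each $v\in F_i$. This weight is finite, as we may take $u=r$. To \emph{build} level $i$, we compute $p(v)=\dist_{H_i}(s,v)$ by Dijkstra's algorithm. We then start Lemma~\ref{lem:core} on $H_i$ with the nonnegative reduced weights $w_{H_i}(x,y)+p(x)-p(y)$. The potential $p$ stays fixed until the level is built again. We set
\[
\delta_i(v)=p(v)+f(v)\quad\text{for }v\in F_i,\qquad\qquad \delta_i(v)=\delta_{i+1}(v)\quad\text{for }v\notin F_i .
\]
Whenever we build a level, we also build all levels below it. Thus, between two builds of level $i$, each $\delta_{i+1}(u)$ is nondecreasing and changes $\Ot(1)$ times. In particular, $H_i$ is decremental. Let $t_i$ be the stage at which level $i$ was last built.

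\paragraph{Handling Updates.}
At stage $0$, we build all levels, with $F_L=V\setminus\{r\}$ and all other sets empty. We store $a(v)=\delta_0(v)$ for every $v$ and set a counter to $0$. At each later stage we do the following.
\begin{enumerate}
\item Update levels $L,L-1,\dots,0$ in this sequence.
\item \emph{Flag} every $v$ with $\delta_0(v)>a(v)+2$, and increment the counter once for each. If the counter exceeds $nD$, give up and output $\infty$ from now on.
\item If a vertex was flagged, let $j$ be the largest integer such that the counter reached a new multiple of $2^j$ in step~2. Note that $j<L$. Build levels $i=j,j-1,\dots,0$, where $F_i$ is the set of vertices flagged after stage $t_{i+1}$. Then set $a(v)=\delta_0(v)$ for the vertices flagged in step~2.
\end{enumerate}
So for every $i<L$, the set $F_i$ consists of the vertices flagged in the stages $(t_{i+1},t_i]$.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
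We begin with two parts that hold for every outcome of the random choices.

\paragraph{Reporting Paths.}
With each $\delta_i(v)$, we store the level that supplied it. If this is level $j$, Lemma~\ref{lem:core} returns an $s$-to-$v$ path in $H_j$ of weight at most $\delta_j(v)$. We replace its first edge by the edge of $G$ that attains the minimum, and continue from the tail $u$ of that edge with $\delta_{j+1}(u)$, until we reach $r$. Each round contributes an edge, so we get a path $P$ of weight at most $\delta_i(v)$ in $O(|P|)$ time. In particular $\delta_i\ge d$ for all $i$, and hence the potential of level $i$ satisfies
\begin{equation}\label{eq:potential}
p(v)\ge d_{t_i}(v).
\end{equation}

\paragraph{Running Time.}
We maintain the source edges of $H_i$ with heaps, which see $\Ot(n|F_i|)$ changes caused by $\delta_{i+1}$. So one build of level $i$, with all its later maintenance, costs $\Ot(n|F_i|+n)$, plus $\Ot(1)$ per weight increase in $G$. Step~2 only needs to inspect estimates that have changed.

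Step~3 chooses a given $j$ at most $nD/2^j$ times. When it does, $F_i$ is empty for $i<j$. Moreover $|F_j|<2^{j+1}$, since the counter has reached no new multiple of $2^{j+1}$ after stage $t_{j+1}$. Thus there are $O(nDL)$ builds, and their sets have total size $O(nDL)$. The total time is $\Ot(n^2D+U)$.

\paragraph{Obliviousness.}
Consider an instance of Lemma~\ref{lem:core}, and fix the random bits of all instances started before it. This determines when it starts, its initial graph, and the updates it would receive if no further build took place. Its own answers can only affect where this sequence is cut off. So Lemma~\ref{lem:core} applies, and by a union bound all instances are accurate with high probability. We assume this from now on.

\paragraph{Bounding the Error.}
We show by induction on $t$ that we do not give up in stage $t$, and that $\delta_0\le d_t+1$ at its end. Suppose this holds for all earlier stages. Then for all stages $t'\le t''\le t$,
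\begin{equation}\label{eq:still}
v\text{ is not flagged in }(t',t'']\quad\Longrightarrow\quad d_{t''}(v)\le d_{t'}(v)+3 .
\end{equation}
Indeed, if $t'<t''$, then $a(v)$ was last set at stage $t'$ or earlier, so $a(v)\le d_{t'}(v)+1$. And step~2 of stage $t''$ found $d_{t''}(v)\le\delta_0(v)\le a(v)+2$.

\begin{claim}\label{clm:levels}
After step~1 of stage $t$, and at the end of that stage, every level $i$ satisfies
\[
d_t(v)-d_{t_i}(v)\le3(i+1)\quad\Longrightarrow\quad\delta_i(v)\le d_t(v)+(L+1-i)\eta .
\]
\end{claim}

To prove the claim, we use downward induction on $i$. Take a current shortest path from $r$ to $v$, and let $u$ be its last vertex outside $F_i$. The part from $u$ to $v$ weighs $d_t(v)-d_t(u)$ now, and weighed no more at stage $t_i$. So $d_{t_i}(v)\le d_{t_i}(u)+d_t(v)-d_t(u)$, which gives
\[
d_t(u)-d_{t_i}(u)\le d_t(v)-d_{t_i}(v)\le3(i+1).
\]
It follows that $\delta_{i+1}(u)\le d_t(u)+(L-i)\eta$. For $i=L$, this holds because $u=r$. For $i<L$, the vertex $u$ was not flagged in $(t_{i+1},t_i]$, so \eqref{eq:still} gives $d_t(u)-d_{t_{i+1}}(u)\le3(i+2)$, and the claim for level $i+1$ applies.

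If $u=v$, we are done. Otherwise, the part of the path after $u$ shows that $\dist_{H_i}(s,v)\le d_t(v)+(L-i)\eta$. By \eqref{eq:potential}, the reduced distance $\dist_{H_i}(s,v)-p(v)$ is at most $3(i+1)+1\le3L+4$. Accuracy now gives $\delta_i(v)\le\dist_{H_i}(s,v)+\eta$, which proves the claim.

Next, suppose that $v$ is flagged at stage $t$, and that $a(v)$ was last set at stage $t'$. Then $t'\le t_0$. If $d_t(v)-d_{t_0}(v)>3$, then certainly $d_t(v)>d_{t'}(v)+1$. If not, the claim for $i=0$ gives
\[
d_t(v)\ge\delta_0(v)-1>a(v)+1\ge d_{t'}(v)+1 .
\]
So each flag of $v$ witnesses a further increase of $d(v)$ by more than $1$. Since $d(v)\le D$, the counter stays at most $nD$, and we do not give up.

Finally, at the end of stage $t$, no vertex has been flagged after stage $t_0$. By \eqref{eq:still}, the claim for $i=0$ applies to every vertex, and yields $\delta_0\le d_t+1$.
\end{proof}

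\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

What remains is standard rounding and scaling, as in \cite{Ber16}.

We keep weights $\bar w$, initially equal to $w$. Whenever $w(e)$ exceeds $\bar w(e)$, we reset $\bar w(e)=(1+\epsilon)w(e)$. All other updates are dropped in $O(1)$ time. Then $w\le\bar w\le(1+\epsilon)w$, and $\bar w$ changes $O(n^2\log W/\epsilon)$ times. These changes are the stages, so there are at most $N$ of them.

Let $D=2/\epsilon+2$. For each integer $0\le j\le\log(2nW)$, let $\Delta_j=\epsilon2^j$ and run Theorem~\ref{thm:additive} with the weights
\[
w^{(j)}(e)=\min\bigl\{D,\ \max\{1/n,\ \bar w(e)/\Delta_j\}\bigr\}.
\]
Each such weight changes $O(\log(nD)/\epsilon)$ times, so each $j$ costs $\Ot(n^2/\epsilon)$. The indices $j$ affected by an update form an interval, which we find by binary search. The total time is $\Ot(n^2\log W/\epsilon)$.

Let $\delta^{(j)}$ be the estimates for index $j$. For $v\ne r$, we output the least value $\Delta_j\delta^{(j)}(v)$ among those $j$ with $\delta^{(j)}(v)<D$, or $\infty$ if there is none. One heap per vertex keeps this value and its index available in $O(1)$ time. If $\delta^{(j)}(v)<D$, the reported path has no edge with $w^{(j)}(e)=D$. It is therefore a path of $G$ of weight at most $\Delta_j\delta^{(j)}(v)$. This gives the lower bound and the path queries.

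For the upper bound, let $\bar d=\dist_{\bar w}(r,v)$ be finite, and choose $j$ with $2^j\le\bar d<2^{j+1}$. Rounding up to $1/n$ adds at most $1$ to a simple path. So with high probability, $\delta^{(j)}(v)\le\bar d/\Delta_j+2<D$. The output is then at most
\[
\bar d+2\epsilon2^j\le(1+2\epsilon)(1+\epsilon)\,\dist(r,v)\le(1+5\epsilon)\,\dist(r,v).
\]
Running the algorithm with $\epsilon/5$ in place of $\epsilon$ completes the proof. \qed

\section{Conclusion}

We obtained near-optimal decremental SSSP in dense digraphs from a lazy tree, one ball-carving loop and a binary counter. We close with two questions.
\begin{itemize}
\item Can the same bound, with path reporting, be achieved against an adaptive adversary? Both our samples and our radii rely on obliviousness.
\item Is there an equally elementary algorithm with total time $\Ot(m\log W/\epsilon)$?
\end{itemize}

\begin{thebibliography}{CLMW26}\small

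\bibitem[BCK+24]{BCK24} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, M.~Probst Gutenberg and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow from duality. FOCS 2024.

\bibitem[Ber16]{Ber16} A.~Bernstein. Maintaining shortest paths under deletions in weighted directed graphs. \emph{SIAM J. Comput.} 45(2), 2016.

\bibitem[Ber17]{Ber17} A.~Bernstein. Deterministic partially dynamic single source shortest paths in weighted graphs. ICALP 2017.

\bibitem[BFHL25]{BFHL25} K.~Bringmann, N.~Fischer, B.~Haeupler and R.~Latypov. Near-optimal directed low-diameter decompositions. arXiv:2502.05687, 2025.

\bibitem[BNW22]{BNW22} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.

\bibitem[BPS20]{BPS20} A.~Bernstein, M.~Probst Gutenberg and T.~Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. FOCS 2020.

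\bibitem[BPW19]{BPW19} A.~Bernstein, M.~Probst and C.~Wulff-Nilsen. Decremental strongly-connected components and single-source reachability in near-linear time. STOC 2019.

\bibitem[BPW20]{BPW20} A.~Bernstein, M.~Probst Gutenberg and C.~Wulff-Nilsen. Near-optimal decremental SSSP in dense weighted digraphs. FOCS 2020. arXiv:2004.04496.

\bibitem[BS80]{BS80} J.~L.~Bentley and J.~B.~Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms} 1(4), 1980.

\bibitem[CLMW26]{CLMW26} B.~Cui, H.~Li, X.~Miao and H.~Wang. Partially dynamic single-source shortest paths in almost-linear time. arXiv:2610.07468, 2026.

\bibitem[ES81]{ES81} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28(1), 1981.

\bibitem[GK25]{GK25} A.~G\'orkiewicz and A.~Karczmarz. On incremental approximate shortest paths in directed graphs. ICALP 2025. arXiv:2502.10348.

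\bibitem[HHWZ25]{HHWZ25} B.~Haeupler, R.~Hlad\'ik, S.~Wang and Z.~Zhang. Stronger directed low-diameter decompositions with sub-logarithmic diameter and separation. arXiv:2509.24565, 2025.

\bibitem[HK95]{HK95} M.~Henzinger and V.~King. Fully dynamic biconnectivity and transitive closure. FOCS 1995.

\bibitem[HKN14]{HKN14} M.~Henzinger, S.~Krinninger and D.~Nanongkai. Sublinear-time decremental algorithms for single-source reachability and shortest paths on directed graphs. STOC 2014.

\bibitem[HKN15]{HKN15} M.~Henzinger, S.~Krinninger and D.~Nanongkai. Improved algorithms for decremental single-source reachability on directed graphs. ICALP 2015.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58(301), 1963.

\bibitem[Joh77]{Joh77} D.~B.~Johnson. Efficient algorithms for shortest paths in sparse networks. \emph{J. ACM} 24(1), 1977.

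\bibitem[Li25]{Li25} J.~Li. Simpler and faster directed low-diameter decompositions. arXiv:2505.10244, 2025.

\bibitem[Liu25]{Liu25} Y.~P.~Liu. Incremental shortest paths in almost-linear time via a modified interior point method. Preprint, 2025.

\bibitem[PVW20]{PVW20} M.~Probst Gutenberg, V.~Vassilevska Williams and N.~Wein. New algorithms and hardness for incremental single-source shortest paths in directed graphs. STOC 2020.

\bibitem[PW20]{PW20} M.~Probst Gutenberg and C.~Wulff-Nilsen. Decremental SSSP in weighted digraphs: faster and against an adaptive adversary. SODA 2020.

\end{thebibliography}

\appendix
\section{Related Work}\label{sec:related}

Under edge insertions, near-quadratic total time can be achieved deterministically \cite{PVW20}, and almost-linear algorithms appear in \cite{Liu25,CLMW26}. Under deletions, approximate topological orders also underlie the deterministic algorithm of \cite{BPS20}, whose total time is $n^{2+2/3+o(1)}$. The static counterpart of Lemma~\ref{lem:carve} is the directed low-diameter decomposition, which was isolated in \cite{BNW22} and sharpened in \cite{BFHL25,Li25,HHWZ25}. We have not tried to optimize logarithmic factors.

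\end{document}
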